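\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\rr}{\varrho}
\newcommand{\oo}{\omega}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\fPol}{fPol}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title{A Short Proof of the Hardness Theorem for Valued Constraint
Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kozik and Ochremiak [ICALP 2015] that a
core valued constraint language with no Taylor operation in its positive clone
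is NP-hard. The proof is one reduction from graph $3$-colouring, in which every
edge is replaced by a copy of a fixed instance. Apart from the NP-hardness of
$3$-colouring, it relies only on elementary linear programming.

Earlier arguments construct an instance in which the projections are optimal. We
show that a symmetric instance suffices. This makes the Galois connection, the
addition of constants and the passage through crisp CSPs unnecessary. The same
proof covers infinite languages, for which the original argument uses the cyclic
terms of Barto and Kozik [LMCS 2012].
\end{abstract}

\section{Introduction}

In the Valued Constraint Satisfaction Problem (VCSP) one assigns values from a
finite domain to variables so as to minimize a sum of cost functions. Infinite
costs are allowed, so the framework contains the classical, or \emph{crisp}, CSP
as well as optimization problems such as \textsc{Max-Cut}. The set of cost
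functions which may be used is called a \emph{language}.

The complexity of a language is governed by a set of operations, its
\emph{positive clone}. Kozik and Ochremiak~\cite{KO} proved that a core language
is NP-hard if this clone contains no Taylor operation, extending the theorem of
Bulatov, Jeavons and Krokhin~\cite{BJK} for crisp languages. The remaining core
languages are tractable, by the work of Kolmogorov, Krokhin and
Rol\'{\i}nek~\cite{KKR} and the CSP dichotomy theorem of Bulatov~\cite{Bul} and
Zhuk~\cite{Zhuk}. This paper concerns the hardness theorem.

The proof in~\cite{KO} rests on the theory of weighted clones of Cohen et
al.~\cite{CCCJZ}. It uses Farkas' Lemma to express a cost function minimized
exactly on the positive clone, shows that constants can be added to a core, and
applies Taylor's theorem~\cite{Tay} to interpret \textsc{One-in-Three Sat} on a
quotient of a subalgebra. For infinite languages it needs, in addition, the
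cyclic term theorem~\cite{BK} and the Expansion Lemma of~\cite{KTZ}.

The shortest route we know from later work has three stages. First, Thapper and
\v{Z}ivn\'y~\cite{TZ15} showed that the positive clone of a finite language
consists of the polymorphisms which preserve the optimal assignments of every
instance. Second, optimality and feasibility relations can be simulated in the
language, using weights which grow with the input~\cite{FZ,BSL}. Third, one
applies the crisp hardness theorem, whose proof was streamlined
in~\cite{BOP,BBKO}. A general theory of reductions between valued problems, which
avoids definability, is developed in~\cite{BBKVZ}.

Both routes construct an instance whose assignments are operations and in which
the projections are optimal. Our starting point is that this is more than one
needs. We ask only that the projections be cheaper than every operation outside
the positive clone. These inequalities are strict, so all the constraints can be
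given fixed positive weights, and finitely many cost functions suffice even if
the language is infinite. We no longer know which assignments are optimal.
However, if the instance is invariant under permuting the arguments of a $6$-ary
operation, then \emph{any} optimal assignment encodes a triangle, and this is
enough to reduce from $3$-colouring. Thus there is no intermediate language or
intermediate reduction, and we use none of the theorems listed above.

To our knowledge this way of replacing the optimality of projections is new. The
other ingredients are adapted from earlier work, and we prove them in full.
Obtaining an instance on a power of the domain by linear programming duality is
the method of~\cite{CCCJZ,KO,TZ15}, and symmetrizing a cost function is familiar
from reductions of \textsc{Max-Cut} to finite-valued languages~\cite{TZ16}. Our
gluing of instances along a graph follows the identities studied by Barto et
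al.~\cite{BBKO} and Bodirsky et al.~\cite{BMOOPW}, which are modelled on the
identity of Siggers~\cite{Sig}. The colouring in Section~\ref{sec:clones} comes
from Taylor's star composition argument~\cite{Tay}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:clones} proves two
facts about clones, Section~\ref{sec:instance} constructs the symmetric
instance, and Section~\ref{sec:hard} states and proves the hardness theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valued Constraint Languages}

We fix a finite non-empty domain $D$ and write $[n]=\{1,\dots,n\}$. A \emph{cost
function} is a map $\rr\colon D^r\to\Q\cup\{\infty\}$, and $\Feas(\rr)$ is the
set of tuples on which it is finite. A \emph{language} $\G$ is a set of cost
functions, possibly of different arities.

An \emph{instance} $\I$ of $\VCSP(\G)$ consists of a finite set of variables and
a finite multi-set of \emph{constraints} $(\mathbf v,\rr)$, where $\rr\in\G$ and
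$\mathbf v$ is a tuple of variables of the matching length. An \emph{assignment}
$s$ maps the variables to $D$, and $\Cost_\I(s)$ is the sum of
$\rr(s(\mathbf v))$ over all constraints. The least cost is denoted by
$\Opt(\I)$, and the assignments attaining it are \emph{optimal}. We call $\G$
\emph{NP-hard} if, for some finite $\G'\subseteq\G$, it is NP-hard to find an
optimal assignment for an instance of $\VCSP(\G')$.

\runin{Polymorphisms}
An $m$-ary \emph{operation} is a map $f\colon D^m\to D$; we apply it to tuples
coordinate-wise. The \emph{projections} are the operations
$(x_1,\dots,x_m)\mapsto x_i$. We call $f$ a \emph{polymorphism} of $\G$ if
$f(\ba_1,\dots,\ba_m)\in\Feas(\rr)$ whenever $\rr\in\G$ and
$\ba_1,\dots,\ba_m\in\Feas(\rr)$. The $m$-ary polymorphisms form the set
$\Pol_m(\G)$.

A \emph{weighted polymorphism} of $\G$ is a function
$\oo\colon\Pol_m(\G)\to\Q$ whose values sum to $0$, which is negative only on
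projections, and which satisfies
$\sum_f\oo(f)\,\rr(f(\ba_1,\dots,\ba_m))\le 0$ for all $\rr\in\G$ and
$\ba_1,\dots,\ba_m\in\Feas(\rr)$. The \emph{positive clone} $\Pol^+(\G)$
consists of the projections and the operations to which some weighted
polymorphism gives a positive weight. A finite language $\G$ is a \emph{core} if
every unary operation in $\Pol^+(\G)$ is a bijection.

A \emph{fractional polymorphism} of $\G$ is a probability distribution $\oo$ on
$\Pol_m(\G)$ such that, for all $\rr\in\G$ and
$\ba_1,\dots,\ba_m\in\Feas(\rr)$,
\begin{equation}\label{eq:fpol}
\Ex_{f\sim\oo}\ \rr(f(\ba_1,\dots,\ba_m))\ \le\ \frac1m\sum_{i=1}^m\rr(\ba_i).
\end{equation}
We write $\fPol^+(\G)$ for the set of operations which have positive probability
under some fractional polymorphism of $\G$.

\subsection{Clones and minors}

A \emph{clone} is a set $C$ of operations which contains the projections and is
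closed under \emph{superposition}: if $f\in C$ is $m$-ary and
$g_1,\dots,g_m\in C$ are $n$-ary, then $C$ contains the operation
$f[g_1,\dots,g_m]\colon\bx\mapsto f(g_1(\bx),\dots,g_m(\bx))$. The set of
$n$-ary members of $C$ is $C^{(n)}$.

For an $m$-ary operation $f$ and a map $\alpha\colon[m]\to[n]$, the \emph{minor}
$f^\alpha$ is the $n$-ary operation
\[
f^\alpha(\bx)=f(\bx\circ\alpha),\qquad\text{where }
\bx\circ\alpha=(x_{\alpha(1)},\dots,x_{\alpha(m)}).
\]
Clones are closed under taking minors, and
$(f^\alpha)^\beta=f^{\beta\circ\alpha}$.

An $n$-ary operation $t$ is \emph{idempotent} if $t(x,\dots,x)=x$ for all
$x\in D$. It is a \emph{Taylor operation} if it is idempotent and for every
$k\in[n]$ there are maps $\alpha,\beta\colon[n]\to[2]$ with $t^\alpha=t^\beta$
and $\alpha(k)\ne\beta(k)$.

Finally, we define maps $\lambda_1,\lambda_2,\lambda_3\colon[6]\to[3]$ as the
rows of the matrix whose columns are the six permutations of $(1,2,3)$:
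\[
\begin{array}{c|cccccc}
\lambda_1\ &\ 1&1&2&2&3&3\\
\lambda_2\ &\ 2&3&1&3&1&2\\
\lambda_3\ &\ 3&2&3&1&2&1
\end{array}
\]
For example, $f^{\lambda_1}(x,y,z)=f(x,x,y,y,z,z)$ and
$f^{\lambda_2}(x,y,z)=f(y,z,x,z,x,y)$.

\section{Clones without a Taylor Operation}\label{sec:clones}

In this section we check that $\fPol^+(\G)$ is a clone, and we use the absence
of a Taylor operation to colour its ternary members with three colours.

\subsection{The clone of a language}

The following fact appears in~\cite{KO}; the proof is that of~\cite{TZ15}.

\begin{proposition}\label{prop:clone}
For every language $\G$ the set $\fPol^+(\G)$ is a clone.
\end{proposition}

\begin{proof}
The uniform distribution on the $m$-ary projections satisfies~\eqref{eq:fpol}.
Let $f$ and $g_1,\dots,g_m$ have positive probability under fractional
polymorphisms $\oo$ and $\oo_1,\dots,\oo_m$, respectively, where $f$ is $m$-ary
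and the $g_i$ are $n$-ary. Draw $F\sim\oo$ and $G_i\sim\oo_i$ independently. For
$\rr\in\G$ and $\ba_1,\dots,\ba_n\in\Feas(\rr)$ the tuples
$\mathbf b_i=G_i(\ba_1,\dots,\ba_n)$ lie in $\Feas(\rr)$, so two applications
of~\eqref{eq:fpol} give
\[
\Ex\,\rr(F(\mathbf b_1,\dots,\mathbf b_m))\ \le\
\frac1m\sum_{i=1}^m\Ex\,\rr(\mathbf b_i)\ \le\ \frac1n\sum_{j=1}^n\rr(\ba_j).
\]
Hence the distribution of $F[G_1,\dots,G_m]$ is a fractional polymorphism, and
it gives positive probability to $f[g_1,\dots,g_m]$. \qed
\end{proof}

\subsection{Colouring ternary operations}

The next proposition is a known consequence of Taylor's theorem
(compare~\cite[Section~3]{BMOOPW}). We prove it directly by star composition;
see~\cite[Section~1.5]{Brady} for an exposition of this technique.

\begin{proposition}\label{prop:colour}
Let $C$ be a clone on $D$ which contains no Taylor operation and whose unary
members are bijections. Then there is a map $\chi\colon C^{(3)}\to[3]$ such that
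$\chi(f^{\lambda_1})\ne\chi(f^{\lambda_2})$ for every $f\in C^{(6)}$.
\end{proposition}

\begin{proof}
For $f\in C$ the operation $d_f(x)=f(x,\dots,x)$ is a permutation of $D$. Its
inverse is one of its powers, so $\bar f=d_f^{-1}\circ f$ is an idempotent
member of $C$. Passing to a minor does not change $d_f$, and therefore
$\overline{f^\alpha}=(\bar f)^\alpha$.

The \emph{star composition} of an $l$-ary operation $g$ and an $m$-ary operation
$h$ is
\[
(g*h)(x_{11},\dots,x_{lm})=
g\bigl(h(x_{11},\dots,x_{1m}),\dots,h(x_{l1},\dots,x_{lm})\bigr).
\]
If $g$ and $h$ are idempotent then so is $g*h$, and both are minors of $g*h$:
substitute $x_{ij}=x_i$ to obtain $g$, and $x_{ij}=x_j$ to obtain $h$. Let
$t\in C^{(n)}$ be the star composition, in any order, of the finitely many
idempotent members of $C^{(3)}\cup C^{(6)}$. Then $t$ is idempotent, and each of
these operations is a minor of $t$.

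Since $t$ is not a Taylor operation, there is $k\in[n]$ such that
$t^\alpha=t^\beta$ implies $\alpha(k)=\beta(k)$ for all
$\alpha,\beta\colon[n]\to[2]$. The implication also holds for maps into $[3]$,
as we could otherwise compose $\alpha$ and $\beta$ with a map $[3]\to[2]$
separating $\alpha(k)$ from $\beta(k)$. So $\chi$ is well defined by
\[
\chi(g)=\alpha(k),\qquad
\text{where $\alpha\colon[n]\to[3]$ is any map with $\bar g=t^\alpha$.}
\]
Given $f\in C^{(6)}$, write $\bar f=t^\gamma$. Then
$\overline{f^{\lambda_i}}=t^{\lambda_i\circ\gamma}$, so
$\chi(f^{\lambda_i})=\lambda_i(\gamma(k))$. The rows $\lambda_1$ and $\lambda_2$
differ in every column, which proves the claim. \qed
\end{proof}

\section{A Symmetric Instance}\label{sec:instance}

If the set of variables of an instance is $D^6$, then its assignments are the
$6$-ary operations on $D$. The symmetric group $S_6$ permutes them by
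$f\mapsto f^\tau$. The following proposition holds for every language, whether
or not it is finite or a core.

\begin{proposition}\label{prop:instance}
For every language $\G$ there is an instance $\J$ of $\VCSP(\G)$ with the set of
variables $D^6$ such that:
\begin{enumerate}
\item $\Cost_\J(f^\tau)=\Cost_\J(f)$ for every assignment $f$ and every
$\tau\in S_6$,
\item $\Opt(\J)$ is finite and every optimal assignment belongs to
$\fPol^+(\G)$.
\end{enumerate}
\end{proposition}

We use duality in the following form, which is obtained by separating a polytope
from the non-positive orthant.

\begin{lemma}[Ville~\cite{Ville}]\label{lem:ville}
Let $B$ and $Q$ be finite sets, and let $\delta_q(f)$ be a real number for each
$q\in Q$ and $f\in B$. Then one of the following exists:
\begin{itemize}
\item a probability distribution $\oo$ on $B$ with
$\sum_{f\in B}\oo(f)\,\delta_q(f)\le0$ for all $q\in Q$,
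\item real numbers $z_q\ge0$ with $\sum_{q\in Q}z_q\,\delta_q(f)>0$ for all
$f\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
(of Proposition~\ref{prop:instance})
A \emph{test} is a tuple $q=(\rr,\ba_1,\dots,\ba_6)$ with $\rr\in\G$ and
$\ba_1,\dots,\ba_6\in\Feas(\rr)$. For each $\sigma\in S_6$, the rows of the
matrix with columns $\ba_{\sigma(1)},\dots,\ba_{\sigma(6)}$ are elements of
$D^6$, and we impose the constraint $\rr$ on this tuple of variables. These $6!$
constraints form an instance $\J_q$ with
\[
\Cost_{\J_q}(f)=\sum_{\sigma\in S_6}\rr\bigl(f^\sigma(\ba_1,\dots,\ba_6)\bigr).
\]
This sum does not change when $f$ is replaced by $f^\tau$. All projections have
the same cost $c_q=5!\sum_i\rr(\ba_i)$. Put $\delta_q(f)=\Cost_{\J_q}(f)-c_q$,
which is finite for $f\in\Pol_6(\G)$.

Let $B=\Pol_6(\G)\setminus\fPol^+(\G)$. We claim that no probability
distribution $\oo$ on $B$ satisfies
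\begin{equation}\label{eq:test}
\sum_{f\in B}\oo(f)\,\delta_q(f)\le0
\end{equation}
for every test $q$. Indeed, draw $f\sim\oo$ and an independent uniform
$\sigma\in S_6$. After division by $6!$, the inequalities~\eqref{eq:test} say
exactly that the distribution of $f^\sigma$ satisfies~\eqref{eq:fpol}. It would
thus be a fractional polymorphism giving positive probability to a member
of~$B$, contrary to the definition of $B$.

The distributions on $B$ form a compact set and each condition~\eqref{eq:test}
is closed. So there is a finite set $Q$ of tests for which these conditions
already have no common solution. Every $6$-ary operation which is not a
polymorphism has infinite cost in some $\J_q$; we add one such test to $Q$ for
each of these operations.

Lemma~\ref{lem:ville} now gives numbers $z_q\ge0$ with
$\sum_{q\in Q}z_q\delta_q(f)>0$ for all $f\in B$. These finitely many strict
inequalities survive a small perturbation, so we may take all $z_q$ to be
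positive rationals and, after scaling, positive integers. Let $\J$ consist of
$z_q$ copies of the constraints of $\J_q$ for each $q\in Q$. Item~1 holds
because it holds for every $\J_q$. The projections have the finite cost
$c=\sum_{q\in Q}z_qc_q$, the members of $B$ cost more than $c$, and the
operations outside $\Pol_6(\G)$ have infinite cost. This proves item~2. \qed
\end{proof}

\section{The Hardness Theorem}\label{sec:hard}

We can now prove the theorem of~\cite[Section~5]{KO}.

\begin{theorem}[Kozik and Ochremiak~\cite{KO}]\label{thm:finite}
A finite core language $\G$ is NP-hard whenever $\Pol^+(\G)$ contains no Taylor
operation.
\end{theorem}

We derive it from its counterpart for languages of arbitrary size, which is the
final result of~\cite{KO}.

\begin{theorem}[Kozik and Ochremiak~\cite{KO}]\label{thm:general}
Let $\G$ be a finite or infinite language. If the unary operations in
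$\fPol^+(\G)$ are bijections and $\fPol^+(\G)$ contains no Taylor operation,
then $\G$ is NP-hard.
\end{theorem}

The next observation is what lets an arbitrary optimal assignment take the place
of the projections.

\begin{lemma}\label{lem:triangle}
For distinct $i,j\in[3]$ there is $\tau\in S_6$ such that every $6$-ary
operation $f$ satisfies $(f^\tau)^{\lambda_1}=f^{\lambda_i}$ and
$(f^\tau)^{\lambda_2}=f^{\lambda_j}$.
\end{lemma}

\begin{proof}
Any two distinct rows of the matrix list each ordered pair of distinct elements
of $[3]$ exactly once. Hence some permutation $\tau$ of the columns satisfies
$\lambda_1\circ\tau=\lambda_i$ and $\lambda_2\circ\tau=\lambda_j$. \qed
\end{proof}

\begin{proof}
(of Theorem~\ref{thm:general})
By Proposition~\ref{prop:clone} the set $C=\fPol^+(\G)$ is a clone. Fix $\chi$
as in Proposition~\ref{prop:colour} and $\J$ as in
Proposition~\ref{prop:instance}, and let $\G'\subseteq\G$ be the finite set of
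cost functions used in $\J$. We reduce graph $3$-colouring, which is
NP-hard~\cite{GJS}, to $\VCSP(\G')$.

Let $G=(V,E)$ be a graph without isolated vertices, with its edges oriented
arbitrarily. For each vertex $v$ take the variables $\{v\}\times D^3$, and for
each edge $e$ take a copy of $\J$ on the variables $\{e\}\times D^6$. For every
edge $e=(u,v)$ and every $\bx\in D^3$, identify $(e,\bx\circ\lambda_1)$ with
$(u,\bx)$, and $(e,\bx\circ\lambda_2)$ with $(v,\bx)$. Since $\J$ is fixed, the
resulting instance $\I$ can be constructed in polynomial time.

An assignment for $\I$ is the same as a choice of ternary operations $g_v$ and
$6$-ary operations $f_e$ such that
\begin{equation}\label{eq:glue}
f_e^{\lambda_1}=g_u\quad\text{and}\quad f_e^{\lambda_2}=g_v
\qquad\text{for every edge }e=(u,v).
\end{equation}
Its cost is $\sum_{e\in E}\Cost_\J(f_e)$. This is at least $|E|\cdot\Opt(\J)$,
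with equality exactly when every $f_e$ is optimal for $\J$. It remains to show
that $\Opt(\I)=|E|\cdot\Opt(\J)$ if and only if $G$ is $3$-colourable.

Suppose that $G$ has a proper $3$-colouring, and let $f$ be any optimal
assignment for $\J$. Put $g_v=f^{\lambda_i}$ for each vertex $v$ of colour $i$.
For an edge $e$ from a vertex of colour $i$ to a vertex of colour $j$, put
$f_e=f^\tau$ with $\tau$ given by Lemma~\ref{lem:triangle}.
Then~\eqref{eq:glue} holds, and every $f_e$ is optimal by item~1 of
Proposition~\ref{prop:instance}.

Conversely, suppose that~\eqref{eq:glue} holds with every $f_e$ optimal. By
item~2 of Proposition~\ref{prop:instance} the operations $f_e$ belong to $C$,
and so do their minors $g_v$. For every edge $e=(u,v)$ we have
$\chi(g_u)=\chi(f_e^{\lambda_1})\ne\chi(f_e^{\lambda_2})=\chi(g_v)$. Thus
$v\mapsto\chi(g_v)$ is a proper $3$-colouring of $G$. \qed
\end{proof}

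\begin{proof}
(of Theorem~\ref{thm:finite})
It suffices to show that $\fPol^+(\G)\subseteq\Pol^+(\G)$, for then $\G$
satisfies the assumptions of Theorem~\ref{thm:general}. As $\G$ is finite, its
$m$-ary fractional polymorphisms form a polytope defined by finitely many
rational inequalities. Every $m$-ary $f\in\fPol^+(\G)$ therefore has positive
probability at some vertex $\oo$ of this polytope, and $\oo$ is rational.
Subtracting $1/m$ from the weight of each projection turns $\oo$ into a weighted
polymorphism. So $f$ either receives a positive weight or is a projection, and
in both cases $f\in\Pol^+(\G)$. \qed
\end{proof}

\end{document}
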